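# HEDGING WITH CREDIT DEFAULT SWAPS OF ARBITRARY MATURITIES IN A HAZARD PROCESS MODEL

Claude

*Autonomous unpublished manuscript*

Bielecki, Jeanblanc and Rutkowski proved that a defaultable claim can be replicated with credit default swaps when the immersion property holds and a certain linear system has a solution. We give a necessary and sufficient version of this criterion for arbitrary default times, and we then determine when the system is solvable. If intensities are driven by a reversible $d$-dimensional diffusion, then *any* $d+1$ distinct maturities with a common spread replicate every claim that the entire credit curve can replicate. This remains true, with $d+1$ maturities per name, for basket claims under default contagion. The number $d+1$ is optimal, and neither reversibility nor the common spread can be dropped.

**1. Introduction.** The basic results on dynamic hedging with credit default swaps (CDSs) in a Brownian hazard process model are Theorems 2.1 and 3.1 of Bielecki, Jeanblanc and Rutkowski [4]. They reduce the replication of a single-name or first-to-default claim to a linear system that matches jump and diffusion exposures. They assume that default has an intensity and that the reference filtration is immersed in the market filtration. More importantly, they assume that the system can be solved. Propositions 2.4 and 2.5 in [4] express this as the nonvanishing of a random determinant, whose entries are conditional expectations that are rarely known explicitly. The question of which CDSs actually complete a given model is thus left open. Hedges in particular models are computed in [5] and in Frey and Backhaus [12].

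Two lines of research bear on this question. Martingale representation in enlarged filtrations, studied by Kusuoka [20], Jeanblanc and Song [14] and Choulli, Daveloose and Vanmaele [7], identifies the sources of risk, but does not say whether the traded contracts span them. The literature on endogenous completeness, including Anderson and Raimondo [3], Davis and Obłój [8], Kramkov and Predoiu [18] and Schwarz [24], uses analyticity to propagate nondegeneracy from a place where it is known or assumed, usually a common terminal date. Kramkov and Pulido [19] obtain completeness after a generic perturbation of the data. Fei and Robertson [10] add one rolling CDS to a complete equity market, under a nondegeneracy condition. Filipović, Larsson and Statti [11] study the risks spanned by an entire term structure. None of these results decides whether a *prescribed* list of different maturities is sufficient.

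Our main results, Theorems 2.2 and 3.2, show that the choice of maturities is irrelevant when the factor process is reversible. The intensities may be arbitrary smooth positive functions of the factors, with bounded contagion effects. The idea is to look at very long times to maturity, rather than at the terminal date. Prices extend holomorphically to a half-plane, so the real zeros of their Wronskians are sparse. In the long gaps between these zeros, the hedging sensitivities form a Chebyshev system. Analyticity then carries the conclusion back to the trading period. For finite-dimensional linear systems, the link between Chebyshev systems and irregular sampling is well known; see de la Sen [9].

We proceed as follows. Section 2 deals with one name. We first remove all assumptions on the default time from the criterion of [4] and prove that it is also necessary. This step uses standard enlargement techniques and is close in spirit to [7]. We then show that, in a reversible model, $d+1$ contracts suffice if they have a common spread, and $3d+1$ suffice if their spreads are arbitrary. With one factor and a monotone intensity, two contracts always suffice, even for time-dependent coefficients. Two examples show that the hypotheses are needed. Section 3 treats first-to-default claims and then general basket claims. The solvability results assume a constant interest rate and, as in [4], continuously paid premiums. For arbitrary positive spreads we locate the optimal number of contracts only between $2d$ and $3d+1$.

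**2. The market with one credit name.** We work on $(\Omega,\mathcal G,\mathbb Q)$, where $\mathbb Q$ is the martingale measure used for pricing, and we fix a horizon $T$. The reference filtration $\mathbb F$ is the augmented filtration of a $d$-dimensional Brownian motion $W$, $d\ge1$. The savings account $B$ is positive, continuous and $\mathbb F$-adapted. The default time $\tau$ is strictly positive, and $\mathbb H$ is the filtration of $H_t=1_{\{\tau\le t\}}$.

2.1. *Replication for an arbitrary default time.* Only the following condition is needed here.

ASSUMPTION 2.1. The market filtration $\mathbb G\supset\mathbb F$ satisfies the usual conditions, $\tau$ is a $\mathbb G$-stopping time, and each event in $\mathcal G_t$ agrees on $\{\tau>t\}$ with an event in $\mathcal F_t$.

This holds for $\mathbb G=\mathbb F\vee\mathbb H$, whatever $\tau$ is. Let $G_t=\mathbb Q(\tau>t\mid\mathcal F_t)$ have the Doob–Meyer decomposition $G=\mu-\nu$, with $d\mu=\eta\cdot dW$. Thus $\nu$ is the dual $\mathbb F$-predictable projection of $H$. We recall three classical facts [2, 15]:

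- $G>0$ on $[0,\tau[$ and $G_->0$ on $]0,\tau]$, and $G_-$ is the $\mathbb F$-predictable projection of $1_{]0,\tau]}$.
- Each $\mathbb G$-predictable process agrees on $]0,\tau]$ with an $\mathbb F$-predictable one.
- The process $\widehat W_t=W_{t\wedge\tau}-\int_0^{t\wedge\tau}G_{u-}^{-1}\eta_u\,du$ is a $\mathbb G$-local martingale.

DEFINITION 2.1. A *claim* is a $\mathbb G$-martingale $N$ on $[0,T]$ that is stopped at $\tau$. Given traded claims $N^1,\dots,N^k$, a predictable process $\varphi$ *replicates* $N$ if
$$N=N_0+\int\varphi\cdot d(N^1,\dots,N^k),$$
in the sense of vector stochastic integration. The market is *complete* if every claim can be replicated.

A claim stands for a discounted cumulative price. By Lemma 2.2 in [4], the right-hand side is the discounted wealth of a self-financing strategy in the traded claims and $B$.

For a claim $N$, set $U_t=\mathbb E(N_T1_{\{\tau>t\}}\mid\mathcal F_t)$. This is a difference of two supermartingales, and we write its martingale part as $\int\psi\cdot dW$. The *diffusion exposure* of $N$ is the $\mathbb F$-predictable process
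$$\theta=G_-^{-1}\big(\psi-G_-^{-1}U_-\,\eta\big)1_{\{G_->0\}}.$$

LEMMA 2.1. *We have $N=U/G$ on $[0,\tau[$, and the continuous martingale part of $N$ is $N^c=\int\theta\cdot d\widehat W$.*

PROOF. The first assertion follows from Assumption 2.1 by conditioning. Hence $G^\tau N-U^\tau$ vanishes before $\tau$ and is constant afterwards, so it has finite variation. Taking continuous $\mathbb G$-martingale parts gives
$$G_-\,dN^c+N_-\,\eta\cdot d\widehat W=\psi\cdot d\widehat W .$$
On $]0,\tau]$ we have $G_->0$ and $N_-=U_-/G_-$, and the result follows. □

THEOREM 2.1. *Under Assumption 2.1, an $\mathbb F$-predictable process $\varphi$ replicates $N$ if and only if*
$$\sum_{i=1}^k\varphi^i\theta^i=\theta\qquad dt\otimes d\mathbb Q\text{-a.e. on }\{G_->0\},\tag{1}$$
$$\sum_{i=1}^k\varphi^i_\tau\,\Delta N^i_\tau=\Delta N_\tau\qquad\text{a.s. on }\{\tau\le T\}.\tag{2}$$

PROOF. For $p\in\mathbb N$, consider the local martingale
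$$Y=\int1_{\{|\varphi|\le p\}}\,dN-\sum_i\int1_{\{|\varphi|\le p\}}\varphi^i\,dN^i .$$
A vector stochastic integral exists exactly when its truncations converge in the semimartingale topology. Thus $\varphi$ replicates $N$ if and only if $Y=0$ for every $p$. By Lemma 2.1, condition (1) says that $Y^c=0$ for every $p$. Condition (2) says that $Y$ never jumps at $\tau$. Both conditions are therefore necessary.

Conversely, assume (1) and (2). In a Brownian filtration the càdlàg adapted processes $U,U^i,G$ are predictable, and their jumps are exhausted by a sequence of predictable times. By Lemma 2.1, $\Delta Y=\rho1_{[0,\tau[}$, where $\rho$ is predictable and vanishes outside these times. At each such time $\vartheta$, on $\{\vartheta\le T\}$,
$$0=\mathbb E(\Delta Y_\vartheta\mid\mathcal G_{\vartheta-})=\rho_\vartheta\,\mathbb Q(\tau>\vartheta\mid\mathcal G_{\vartheta-}).$$
The last probability is a.s. positive on $\{\tau>\vartheta\}$. Hence $Y$ has no jumps, and $Y=Y^c=0$. □

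REMARK. For a defaultable claim with recovery $Z$ and pre-default price $\widetilde S$, as defined in [4], we have $\Delta N_\tau=B_\tau^{-1}(Z_\tau-\widetilde S_{\tau-})$. For CDSs with protection payments $\delta^i$, condition (2) therefore reads
$$\sum_i\varphi^i(\delta^i-\widetilde S^i_-)=Z-\widetilde S_-\qquad d\nu\otimes d\mathbb Q\text{-a.e.}$$
Under the intensity assumptions of [4], and in its notation, formula (19) there turns (1) into
$$\sum_i\varphi^i(B\zeta^i-\widetilde S^i\eta)=B\xi-\widetilde S\eta .$$
Immersion gives $\eta=0$, and we recover Theorem 2.1 of [4] together with its converse.

2.2. *Price dynamics in a factor model.* We now turn to the solvability of (1)–(2). Let $O$ be a connected open subset of $\mathbb R^d$, or the torus $(\mathbb R/2\pi\mathbb Z)^d$.

ASSUMPTION 2.2. The factor process satisfies $dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t$, where $b,\sigma$ are smooth and $\sigma$ is invertible. It does not leave $O$ from any starting point. The short rate is a constant $r\ge0$. Moreover, $\mathbb G=\mathbb F\vee\mathbb H$ and
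$$\tau=\inf\Big\{t:\int_0^t\lambda(X_u)\,du\ge\Theta\Big\},$$
where $\lambda>0$ is smooth and $\Theta$ is a unit exponential variable independent of $W$.

We write $L$ for the generator of $X$. For $t>0$, the law of $X_t$ is equivalent to Lebesgue measure on $O$.

ASSUMPTION 2.3. The process $X$ is reversible with respect to a smooth positive probability density $m$.

In analytic terms, $Lf=(2m)^{-1}\operatorname{div}(m\sigma\sigma^\top\nabla f)$. This covers positive recurrent scalar diffusions, vectors of independent such diffusions, and ergodic gradient systems. The starting point $X_0$ is an arbitrary point of $O$.

Let $M_t=H_t-\int_0^{t\wedge\tau}\lambda(X_u)\,du$. By Kusuoka's representation theorem [20], every claim satisfies
$$dN=\gamma\,dM+1_{]0,\tau]}\,\theta\cdot dW$$
with $\mathbb F$-predictable $\gamma$ and $\theta$. Since $d\nu=G\lambda(X)\,dt$ and $G\lambda(X)>0$, conditions (1)–(2) become
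$$\sum_i\varphi^i(\gamma^i,\theta^i)=(\gamma,\theta)\qquad dt\otimes d\mathbb Q\text{-a.e.}\tag{3}$$

The $i$th CDS has maturity $T_i\ge T$, constant spread $\kappa_i$ and constant protection payment $\delta_i>0$. Define the zero-recovery bond price and the risky annuity by
$$P(s,x)=\mathbb E_x\exp\Big(-\int_0^s(r+\lambda(X_u))\,du\Big),\qquad A(s,x)=\int_0^sP(u,x)\,du .$$
By local parabolic regularity, $P$ is smooth on $[0,\infty)\times O$ and $\partial_sP=(L-r-\lambda)P$. The protection leg is worth $\delta_i(1-P-rA)$. Hence the pre-default price of the CDS is $\delta_i-J^i(T_i-t,X_t)$, where
$$J^i=\delta_iP+c_iA,\qquad c_i=\kappa_i+r\delta_i .$$
Itô's formula gives
$$(\gamma^i_t,\theta^i_t)=B_t^{-1}\big(J^i,\,-\sigma^\top\nabla J^i\big)(T_i-t,X_t).\tag{4}$$

Write $\mathsf Du=(u,\nabla u)\in\mathbb R^{1+d}$, with the gradient taken in $x$, and set
$$V(x)=\operatorname{span}\{\nabla P(s,x):s>0\}.$$
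This is the space of factor risks that the credit curve detects at $x$. Since $\mathsf DP(0,x)=(1,0)$, we have
$$\operatorname{span}\{\mathsf DP(s,x):s>0\}=\operatorname{span}\{\mathsf DA(s,x):s>0\}=\mathbb R\times V(x).\tag{5}$$

Let $\mathcal A$ be the set of functions that are holomorphic on $\{\operatorname{Re}s>0\}$, real on $(0,\infty)$, and polynomially bounded on each half-plane $\{\operatorname{Re}s\ge\varepsilon\}$, $\varepsilon>0$. It is a real algebra, closed under differentiation and under taking real primitives. The next lemma is stated for systems in view of Section 3.

LEMMA 2.2. *Let Assumption 2.3 hold. Let $w_1,\dots,w_p$ be bounded smooth functions on $[0,\infty)\times O$ such that*
$$\partial_sw_l=(L-q_l)w_l+\sum_{j<l}\beta_{lj}w_j ,$$
*where $q_l\ge0$ are smooth functions of $x$ and $\beta_{lj}$ are bounded smooth functions of $x$. Then, for each $x$, the components of $\mathsf Dw_l(\cdot,x)$ belong to $\mathcal A$.*

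PROOF. Let $\Pi^l_s$ be the Feynman–Kac semigroup with killing rate $q_l$. By time reversal, it is a self-adjoint contraction semigroup on $L^2(m)$. By the spectral theorem, it extends to a holomorphic family of contractions on $\operatorname{Re}s>0$. Since $X$ does not explode and the $w_l$ are bounded, the Feynman–Kac formula gives
$$w_l(s)=\Pi^l_sw_l(0)+s\int_0^1\Pi^l_{s(1-v)}\sum_{j<l}\beta_{lj}w_j(sv)\,dv .$$
Here $w_l(0)\in L^2(m)$ because $m$ has finite mass. By induction on $l$, this formula extends $w_l$ holomorphically to $\operatorname{Re}s>0$, with $\|w_l(s)\|_{L^2(m)}\le C(1+|s|)^{l-1}$.

Cauchy's estimates give polynomial bounds for all $s$-derivatives on $\operatorname{Re}s\ge\varepsilon$. The differential equations persist for complex $s$, in the sense of distributions. They express $L\partial_s^jw_l$ through $s$-derivatives of $w_1,\dots,w_l$ with smooth coefficients. Repeated interior elliptic estimates therefore give polynomial bounds, and holomorphy, in every local Sobolev space. Sobolev's embedding completes the proof. □

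In particular, the components of $\mathsf DP(\cdot,x)$ and $\mathsf DA(\cdot,x)$ belong to $\mathcal A$. This is the only way in which reversibility is used in this section.

2.3. *Sampling at prescribed maturities.* We shall use the following result of Saldanha, Shapiro and Shapiro [23, Theorem 1]. Suppose that a linear differential equation of order $n\ge3$ with continuous coefficients is *disconjugate* on an interval, meaning that every nonzero solution has at most $n-1$ zeros there. Then the Wronskian of two independent solutions has at most $2(n-2)$ zeros there. All zeros are counted with multiplicity. This result is needed only for contracts with unequal spreads.

LEMMA 2.3. *Let $f_1,\dots,f_n\in\mathcal A$ be linearly independent, and let $\mathrm{Wr}_j$ be the Wronskian of $f_1,\dots,f_j$. There are arbitrarily long compact intervals in $(0,\infty)$ on which no $\mathrm{Wr}_j$ vanishes. On any such interval:*

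(i) *a nonzero combination of $f_1,\dots,f_n$ has at most $n-1$ zeros;*

(ii) *if $f\in\operatorname{span}(f_1,\dots,f_p)$ and $g\in\operatorname{span}(f_1,\dots,f_n)$ are independent, then $fg'-f'g$ has at most $n+p-3$ zeros.*

PROOF. Independent analytic functions have a nonzero Wronskian, so $F=\prod_j\mathrm{Wr}_j$ is a nonzero element of $\mathcal A$. For large $K$, the function $F(s+1)(s+1)^{-K}$ is bounded on the right half-plane. By the Blaschke condition, the real zeros $z>2$ of $F$ satisfy $\sum1/z<\infty$. Their gaps cannot be bounded, and this gives the required intervals.

Let $[\alpha,\beta]$ be one of them. Pólya's factorization [21] (see also [17]) provides smooth positive weights $w_1,\dots,w_n$ such that, for every $j$, the span of $f_1,\dots,f_j$ equals that of $u_1,\dots,u_j$, where
$$u_j=w_1\int_\alpha w_2\int_\alpha\cdots\int_\alpha w_j .$$
For any positive weights, Rolle's theorem shows that a nonzero combination of $u_1,\dots,u_j$ has at most $j-1$ zeros. This proves (i).

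Assertion (ii) is immediate if $n=2$, so let $n\ge3$. Put $c=\beta+1$. Extend the weights smoothly and positively to $[\alpha,c)$ so that, near $c$,
$$w_1(s)=(c-s)^{n-1},\qquad w_j(s)=(c-s)^{-2}\quad(j\ge2).$$
Near $c$, the extended $u_j$ is $(c-s)^{n-1}$ times a polynomial of degree $j-1$ in $(c-s)^{-1}$. It is thus a polynomial with a zero of exact order $n-j$ at $c$.

A combination with a zero of order $n-j$ at $c$ lies in the span of $u_1,\dots,u_j$, and so has at most $j-1$ other zeros. Consequently $u_1,\dots,u_n$ form a fundamental system of a disconjugate equation on $[\alpha,c]$. By [23], the Wronskian of the extensions of $f$ and $g$ has at most $2(n-2)$ zeros on this interval. Since $f$ vanishes to order at least $n-p$ at $c$, at least $n-p-1$ of these zeros are at $c$. At most $n+p-3$ remain. □

LEMMA 2.4. *Let $a$ be a vector function with components in $\mathcal A$. Let $E$ be the span of its values on $(0,\infty)$, let $p=\dim E$, and let $h_1,\dots,h_k\ge0$ be distinct.*

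(i) *If $k\ge p$, the vectors $a(s+h_i)$ span $E$ for all but countably many $s>0$.*

*Suppose in addition that $a(0+)=0$.*

(ii) *If $(c,\delta)\ne(0,0)$, the values of $ca+\delta a'$ span $E$.*

(iii) *If $k\ge3p-2$ and $(c_i,\delta_i)\neq(0,0)$ for all $i$, the vectors*
$$v_i(s)=c_ia(s+h_i)+\delta_ia'(s+h_i)$$
*span $E$ for all but countably many $s>0$.*

PROOF. We may assume that $p\ge1$ and choose coordinates in which $E=\mathbb R^p$. The components $a_1,\dots,a_p$ are then independent. All minors are analytic in $s$, so in (i) and (iii) it suffices to find one value of $s$ at which the vectors span.

For (i), choose $s$ so that all points $s+h_i$ lie in an interval given by Lemma 2.3. If $y\ne0$ were orthogonal to every $a(s+h_i)$, then $y\cdot a$ would have at least $p$ zeros in that interval, which is impossible.

For (ii), suppose that $y$ is orthogonal to all values of $ca+\delta a'$. Then $f=y\cdot a$ satisfies $cf+\delta f'=0$ and $f(0+)=0$. Hence $f=0$ and $y=0$.

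For (iii), suppose that the $v_i(s)$ never span. Extend $a_1,\dots,a_p$ to a basis of the span of all $a_j$ and $a_j'$, which has dimension $n\le2p$. Apply Lemma 2.3 to this basis. We obtain an open interval $\mathcal I$ such that all points $s+h_i$, $s\in\mathcal I$, lie in one interval of that lemma. After shrinking $\mathcal I$, the rank of the $v_i(s)$ is constant. There is then a smooth nowhere vanishing $y:\mathcal I\to\mathbb R^p$ with $y(s)\cdot v_i(s)=0$ for all $i$. For $s\in\mathcal I$, define functions of $u$ by
$$f_s(u)=y(s)\cdot a(u),\qquad g_s(u)=y'(s)\cdot a(u)+y(s)\cdot a'(u).$$
The identity $y\cdot v_i=0$ and its derivative in $s$ give
$$c_if_s+\delta_if_s'=0,\qquad c_ig_s+\delta_ig_s'=0\qquad\text{at }u=s+h_i .$$
The Wronskian of $f_s$ and $g_s$ therefore has at least $k\ge3p-2>n+p-3$ zeros. By Lemma 2.3(ii), $g_s$ is a multiple of the nonzero function $f_s$.

Let $\mathcal Y$ be the span of the functions $f_s$, $s\in\mathcal I$. It is finite-dimensional and contains $y'(s)\cdot a=\partial_sf_s$. Hence it contains $f_s'=g_s-y'(s)\cdot a$, so $\mathcal Y$ is invariant under differentiation. Its complexification must then contain an exponential $e^{\rho u}$. This is a contradiction, because every element of $\mathcal Y$ tends to zero at $0+$. □

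2.4. *Replication with prescribed maturities.* We can now state the main single-name result.

THEOREM 2.2. *Let Assumptions 2.2 and 2.3 hold. Suppose that $k$ CDSs with distinct maturities $T_i\ge T$ are traded, and that either*

(a) *$k\ge d+1$ and the ratio $\kappa_i/\delta_i$ does not depend on $i$, or*

(b) *$k\ge3d+1$, the spreads and protection payments being arbitrary.*

*Then a claim can be replicated if and only if*
$$\theta_t\in\sigma(X_t)^\top V(X_t)\qquad dt\otimes d\mathbb Q\text{-a.e.}\tag{6}$$
*In particular, these contracts replicate every other CDS, and every claim that can be replicated with any other family of CDSs. The market is complete if and only if $V(x)=\mathbb R^d$ for almost every $x$. A market with at most $d$ CDSs is never complete.*

PROOF. By (4) and (5), the exposure vector of any CDS lies in $\mathbb R\times\sigma(X_t)^\top V(X_t)$. Hence (6) is necessary, whichever CDSs are used, and every CDS satisfies it.

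For sufficiency, fix $x$ and put $a=\mathsf DA(\cdot,x)$, $s=T-t$ and $h_i=T_i-T$. By Lemma 2.2 and (5), the components of $a$ belong to $\mathcal A$, and its values span $\mathbb R\times V(x)$. This space has dimension at most $d+1$. Moreover, $a(0)=0$ and
$$\mathsf DJ^i(T_i-t,x)=c_ia(s+h_i)+\delta_ia'(s+h_i).$$
In case (a), the ratio $c=c_i/\delta_i$ is constant, and we apply parts (ii) and (i) of Lemma 2.4 to $ca+a'$. In case (b), we apply part (iii). In both cases the vectors $\mathsf DJ^i(T_i-t,x)$ span $\mathbb R\times V(x)$ for all but countably many $t<T$.

The exceptional pairs $(t,x)$ form a Borel set, which is Lebesgue null by Fubini's theorem. Since $X_t$ has a density, (3) is solvable almost everywhere under (6). Its solution of minimal norm is predictable, and it replicates the claim by Theorem 2.1.

Finally, every bounded predictable pair $(\gamma,\theta)$ defines a claim. If $V(x)\ne\mathbb R^d$ on a set of positive measure, or if $k\le d$, the exposures fail to span $\mathbb R^{1+d}$ on a predictable set of positive measure. On that set choose a predictable unit vector orthogonal to them, and take zero elsewhere. The resulting claim cannot be replicated. □

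The completeness condition involves neither maturities nor spreads, and it can often be checked without computing prices. Indeed, differentiating $\nabla P$ at $s=0$ gives
$$\nabla\big((L-r-\lambda)^j1\big)(x)\in V(x),\qquad j\ge1 .$$
For instance, when $d=2$ it suffices that $\nabla\lambda$ and $\nabla L\lambda$ be independent almost everywhere.

EXAMPLE 2.1. Let $\lambda(x)=x_1+\dots+x_d$ and
$$dX^j=\beta_j(\bar x_j-X^j)\,dt+\sigma_j\sqrt{X^j}\,dW^j,$$
with positive parameters such that $2\beta_j\bar x_j\ge\sigma_j^2$. This model is reversible, and $\nabla P=-P\,(b_1(s),\dots,b_d(s))$, where $b_j$ solves a scalar Riccati equation. By Lemma 5.1 in [11], the $b_j$ are independent exactly when the pairs $(\beta_j,\sigma_j)$ are distinct. In that case, any $d+1$ distinct maturities with a common spread and protection payment complete the market.

2.5. *One-factor models.* In dimension one, an order argument replaces both reversibility and time homogeneity. The next result applies, for example, to the shifted square-root intensity of Brigo and Alfonsi [6], when the shift is smooth and nonnegative and zero is inaccessible.

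THEOREM 2.3. *Let $O$ be an interval and let Assumption 2.2 hold, except that $b,\sigma,\lambda$ may be smooth functions of $(t,x)$. Suppose that $\partial_x\lambda>0$. Then any two CDSs with maturities $T\le T_1<T_2$ and positive spreads complete the market.*

PROOF. Write $R_{t,u}=\exp(-\int_t^u(r+\lambda(v,X_v))\,dv)$. In calendar time,
$$J^i(t,x)=\mathbb E_{t,x}\Big(\delta_iR_{t,T_i}+c_i\int_t^{T_i}R_{t,u}\,du\Big)>0,\qquad(\partial_t+L-r-\lambda)J^i=-c_i .$$
By (3) and (4), it suffices to show that $w=J^2/J^1$ satisfies $w_x\ne0$ almost everywhere on $(0,T_1)\times O$. We use the fact that all derivatives of a smooth function vanish almost everywhere on its zero set.

Differentiate the equation for $J^1$ in $x$. Almost everywhere on $\{J^1_x=0\}$ this gives $\lambda_xJ^1=0$. Thus $\{J^1_x=0\}$ is a null set.

Next, let $K=c_1J^2-c_2J^1$ and $p(t,x)=\mathbb E_{t,x}R_{t,T_1}$. By the Markov property,
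$$K(t,x)=\mathbb E_{t,x}\big(R_{t,T_1}g(X_{T_1})\big),\qquad g=c_1J^2(T_1,\cdot)-c_2\delta_1 .$$
The comparison theorem for scalar diffusions shows that $g$ is strictly decreasing. For $x<x'$, take independent solutions $X,X'$ starting from $(t,x)$ and $(t,x')$. Then
$$K(t,x)p(t,x')-K(t,x')p(t,x)=\mathbb E\big[R_{t,T_1}R'_{t,T_1}\big(g(X_{T_1})-g(X'_{T_1})\big)\big].$$
As in Karlin and McGregor [16], the paths that meet by time $T_1$ contribute zero, by the strong Markov property at their meeting time. The remaining paths have positive probability, and on them the integrand is positive. Hence $K/p$ is strictly decreasing in $x$, and $\{K=0\}$ is a null set.

Finally, $w$ satisfies
$$w_t+Lw+\sigma^2\frac{J^1_x}{J^1}\,w_x=\frac{c_1w-c_2}{J^1}.$$
Differentiating in $x$ gives $KJ^1_x=0$ almost everywhere on $\{w_x=0\}$. By the two preceding steps, $\{w_x=0\}$ is null. □

2.6. *Necessity of the hypotheses.* One might hope that $d+1$ distinct maturities suffice whenever $V=\mathbb R^d$. We disprove this in two ways. Both examples use the potential construction of Rogers [22], and they are of the linear type studied by Ackerer and Filipović [1].

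On the torus, take $r=0$ and distinct pairs $(\alpha_j,\beta_j)$ with $\alpha_j>0$ and $\beta_j\ge0$. For small $\varepsilon>0$, set
$$L_0=\sum_j(\alpha_j\partial_j^2+\beta_j\partial_j),\qquad\Psi=1+\varepsilon\sum_j\cos x_j,$$
$$L=L_0+2\sum_j\alpha_j\frac{\partial_j\Psi}{\Psi}\,\partial_j,\qquad\lambda=1-\frac{L_0\Psi}{\Psi}>0 .$$
Then $(L-\lambda)f=\Psi^{-1}(L_0-1)(\Psi f)$, and therefore
$$P(s,x)=\frac{e^{-s}}{\Psi(x)}\Big(1+\varepsilon\sum_je^{-\alpha_js}\cos(x_j+\beta_js)\Big).\tag{7}$$
Separating the independent functions of $s$, we see that $\mathbb R\times V(x)$ contains $\mathsf D(1/\Psi)$ and every $\mathsf D(\cos x_j/\Psi)$. These $d+1$ vectors are independent when $\prod_j\sin x_j\neq0$. Thus $V(x)=\mathbb R^d$ almost everywhere. If all $\beta_j$ vanish, the model is reversible, with $m$ proportional to $\Psi^2$.

EXAMPLE 2.2 (Failure without reversibility). Take $\alpha_j=1$ and $\beta_j=2\pi j$, and put $u(s,x)=\varepsilon e^{-2s}\sum_j\cos(x_j+2\pi js)$. For every integer $p\ge0$,
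$$\Psi P(s+p)=e^{-p}e^{-s}+e^{-2p}u(s),$$
$$\Psi A(s+p)=\Psi A(\infty)-e^{-p}e^{-s}-e^{-2p}\int_s^\infty u(v)\,dv .$$
At a given date, the functions $J^i$ of all CDSs with integer maturities therefore lie in a space of dimension four. If $\kappa_i=\delta_i$ for all $i$, they lie in a space of dimension two. Hence *no number* of annual maturities completes the market when $d\ge4$, whatever the spreads. With the common ratio $\kappa_i/\delta_i=1$, the same is true for every $d\ge2$.

EXAMPLE 2.3 (Failure for unequal spreads). Take the reversible model with $\alpha_j=j$ and $\beta_j=0$. We construct $2d-1$ CDSs, with distinct maturities, positive spreads and $\delta_i=1$, that do not complete the market.

For small $\omega>0$, let
$$f(z)=\sum_{j=0}^d(-1)^j\omega^{j^2}z^j,\qquad g(z)=zf(z/\omega),$$
and write $z=\omega^{-v}$. As $\omega\to0$, the polynomial $f$ is dominated by one monomial, locally uniformly for $v\notin\{1,3,\dots,2d-1\}$. The degree of this monomial is the number of these points that lie below $v$. Likewise, $g$ is dominated by one monomial for $v\notin\{0,2,\dots,2d-2\}$, and its degree is one plus the number of these points below $v$.

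At half-integer $v$, the dominant degree of $g$ exceeds that of $f$, so $fg'-f'g$ has the sign of $fg$. This sign changes across each of $0,1,\dots,2d-1$. Thus $fg'-f'g$ has zeros
$$z_i=\omega^{-v_i},\qquad|v_i-i|<\tfrac12,\qquad i=1,\dots,2d-1 .$$
At $z_i$, one of $f,g$ is dominated by a monomial of positive degree, namely $f$ for even $i$ and $g$ for odd $i$. Consequently there is $\kappa_i>0$ such that
$$z_i\chi'(z_i)=\kappa_i\chi(z_i)\qquad\text{for all }\chi\in\operatorname{span}(f,g).$$
Use these spreads and the maturities $T_i=C-\log z_i$, with $C$ so large that every $T_i>T$.

Fix $t<T$ and $x$ with $\prod_j\sin x_j\ne0$. By (7), the functions $s\mapsto y\cdot\mathsf DA(s,x)$ are exactly the polynomials in $e^{-s}$ of degree at most $d+1$ that vanish at $s=0$. Choose a nonzero $\chi\in\operatorname{span}(f,g)$ with $\chi(e^{C-t})=0$. Then $\chi(e^{C-t-s})=y\cdot\mathsf DA(s,x)$ for some $y\ne0$, and
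$$y\cdot\mathsf DJ^i(T_i-t,x)=\kappa_i\chi(z_i)-z_i\chi'(z_i)=0\qquad\text{for every }i .$$
The exposures do not span $\mathbb R^{1+d}$, so the market is incomplete. In particular, the bound in Theorem 2.2(b) cannot be lowered below $2d$.

**3. The market with several credit names.** Let $\tau_1,\dots,\tau_n$ be strictly positive default times, and let $\tau_{(p)}$ be the time of the $p$th default. The market filtration $\mathbb G$ is the usual augmentation of the filtration generated by $W$ and the processes $H^i_t=1_{\{\tau_i\le t\}}$.

3.1. *First-to-default claims for arbitrary default times.* Assumption 2.1 holds with $\tau=\tau_{(1)}$. Theorem 2.1 therefore applies to any first-to-default claim and to any CDSs stopped at $\tau_{(1)}$. To put it in the form used in [4], we distinguish the possible outcomes of the first default.

For a nonempty set $K$ of names, let $C_K$ be the event that exactly the names in $K$ default at $\tau_{(1)}$. Let $\nu^K$ be the dual $\mathbb F$-predictable projection of $1_{C_K}1_{\{\tau_{(1)}\le t\}}$. As in [4], suppose that the values at default are given by $\mathbb F$-predictable processes. Thus, on $C_K$, the claim pays $Z^K_{\tau_{(1)}}$, and the $l$th CDS is worth $Z^{l,K}_{\tau_{(1)}}$, including any protection payment. We write $\widetilde S$ and $\widetilde S^l$ for the pre-default prices.

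THEOREM 3.1. *An $\mathbb F$-predictable process $\varphi$ replicates the first-to-default claim if and only if (1) holds and, for every $K$,*
$$\sum_l\varphi^l\big(Z^{l,K}-\widetilde S^l_-\big)=Z^K-\widetilde S_-\qquad d\nu^K\otimes d\mathbb Q\text{-a.e. on }]0,T].$$

PROOF. Let $\Gamma_K$ be the predictable subset of $]0,T]\times\Omega$ on which the displayed equality fails. Condition (2) says that $\mathbb E[1_{C_K}1_{\Gamma_K}(\tau_{(1)})]=0$ for all $K$. This expectation equals $\mathbb E\int1_{\Gamma_K}\,d\nu^K$. Now apply Theorem 2.1. □

This contains Theorem 3.1 of [4] and its converse. It requires neither immersion nor intensities, and it allows simultaneous defaults.

3.2. *Price dynamics under contagion.* We now follow the market beyond the first default. Let $I_t=\{i:\tau_i>t\}$ be the set of surviving names.

ASSUMPTION 3.1. The factor process and the short rate are as in Assumptions 2.2 and 2.3. The process $W$ is a $\mathbb G$-Brownian motion, and there are no simultaneous defaults. Each process
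$$M^i_t=H^i_t-\int_0^{t\wedge\tau_i}\lambda^i_{I_{u-}}(X_u)\,du$$
is a $\mathbb G$-martingale. For $i\in I$, the function $\lambda^i_I$ is smooth and positive, and $\lambda^i_I-\lambda^i_{\{i\}}$ is bounded.

The intensities themselves may be unbounded, and contagion may have either sign. These conditions determine the law of $(W,H^1,\dots,H^n)$. Hence every $\mathbb G$-martingale has a representation
$$dN=\sum_j\gamma^j\,dM^j+\theta\cdot dW;$$
see [20] and [13, Theorem III.4.29]. We now call any such martingale on $[0,T]$ a *basket claim*. By the truncation argument in Theorem 2.1, replication amounts to matching the vector $((\gamma^j)_{j\in I_{t-}},\theta)$ almost everywhere. For $t>0$, the law of $(X_t,I_t)$ is equivalent to the product of Lebesgue and counting measures.

Define
$$P^i_I(s,x)=e^{-rs}\,\mathbb Q(\tau_i>s\mid X_0=x,\ I_0=I),\qquad A^i_I(s,x)=\int_0^sP^i_I(u,x)\,du,$$
both being zero if $i\notin I$. For a family $u=(u_I)$, put
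$$\mathsf D_Iu=\big((u_I-u_{I\setminus j})_{j\in I},\ \nabla u_I\big)\in\mathbb R^I\times\mathbb R^d .$$
A CDS on a surviving name $i$, with spread $\kappa$ and protection $\delta$, has price $\delta-J_I$, where $J=\delta P^i+(\kappa+r\delta)A^i$. Default of name $j$ changes its cumulative price by $J_I-J_{I\setminus j}$, and this includes the case $j=i$. Its exposure vector is therefore $B^{-1}\mathsf D_IJ$, with the last $d$ coordinates multiplied by $-\sigma^\top$.

Let $E^i_I(x)$ be the span of the vectors $\mathsf D_IP^i(s,x)$, $s>0$, and set
$$V_I(x)=\operatorname{span}\{\nabla P^i_I(s,x):i\in I,\ s>0\}.$$
Since $\mathsf D_IP^i(0,x)=(e_i,0)$, where $e_i$ is the $i$th coordinate vector, we have
$$\sum_{i\in I}E^i_I(x)=\mathbb R^I\times V_I(x).\tag{8}$$
Differentiation at $s=0$ shows that $V_I(x)$ contains every $\nabla\lambda^i_I(x)$, $i\in I$.

LEMMA 3.1. *The components of $\mathsf D_IP^i(\cdot,x)$ and $\mathsf D_IA^i(\cdot,x)$ belong to $\mathcal A$.*

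PROOF. Fix $i$. By local parabolic regularity and induction on $|I|$, the bounded functions $u_I=P^i_I$ are smooth on $[0,\infty)\times O$. They satisfy
$$\partial_su_I=(L-r)u_I+\sum_{j\in I}\lambda^j_I\,(u_{I\setminus j}-u_I).$$
The off-diagonal coefficients may be unbounded, so we change variables. Define $w_I$ by $u_I=\sum_{K\subset I}w_K$, and write $\lambda^j=\lambda^j_{\{j\}}$. Then
$$\sum_{j\in I}\lambda^j(u_{I\setminus j}-u_I)=-\sum_{K\subset I}\Big(\sum_{j\in K}\lambda^j\Big)w_K .$$
The part of the system formed with the $\lambda^j$ is thus diagonal in the new variables. The remaining part has bounded coefficients and is triangular with respect to inclusion. The change of variables is triangular with unit diagonal, so it preserves both properties and the diagonal entries. It follows that
$$\partial_sw_I=\Big(L-r-\sum_{j\in I}\lambda^j_I\Big)w_I+\sum_{K\subsetneq I}\beta_{IK}w_K$$
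with bounded smooth $\beta_{IK}$. Lemma 2.2 applies to the $w_I$, and the result follows by taking linear combinations and primitives. □

3.3. *Replication of basket claims.* Under contagion, the curve of a single name may span as many as $d+n$ directions. Nevertheless, $d+1$ maturities per name are enough when the names share their maturity dates.

THEOREM 3.2. *Let Assumption 3.1 hold, and let all traded maturities be at least $T$. Suppose that either*

(a) *every name is traded at the same $d+1$ distinct maturities, with a ratio $\kappa/\delta$ that depends only on the name, or*

(b) *every name is traded at $3(d+n)-2$ distinct maturities of its own, with arbitrary spreads and protection payments.*

*Then a basket claim can be replicated if and only if*
$$\theta_t\in\sigma(X_t)^\top V_{I_{t-}}(X_t)\qquad dt\otimes d\mathbb Q\text{-a.e.}\tag{9}$$
*This condition is necessary for replication with any family of single-name CDSs. When it holds, the hedge can be chosen to contain at most $d+|I_{t-}|$ CDSs at time $t$.*

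*All claims stopped at $\tau_{(p)}$ can be replicated if and only if $V_I=\mathbb R^d$ almost everywhere for every $I$ with $|I|>n-p$. Replication of all claims stopped at $\tau_{(n)}$ is impossible if some name has fewer than $d+1$ traded CDSs.*

PROOF. The necessity of (9) follows from the form of the exposures and (8). For sufficiency, fix $x$ and $I\ne\varnothing$. We show that, for all but countably many $t<T$, the vectors $\mathsf D_IJ$ of the traded contracts span the space in (8). In case (b), this follows by applying Lemma 2.4(iii) to each curve $\mathsf D_IA^i(\cdot,x)$, whose span has dimension at most $d+n$.

In case (a), normalize the protection payments to one and put
$$v^i(s)=\mathsf D_I\big(P^i+(\kappa_i+r)A^i\big)(s,x),\qquad i\in I .$$
By Lemma 2.4(ii), the values of $v^i$ span $E^i_I(x)$. Form the matrix $[\,C(s)\ \ F(s)\,]$ with rows $v^i(s)$, where the square block $C$ contains the jump coordinates. Since $C(0)$ is the identity, $C(s)$ is invertible outside a countable set. Let $\widehat v^{\,i}(s)$ be the rows of
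$$\operatorname{adj}C(s)\,[\,C(s)\ \ F(s)\,]=[\,\det C(s)\,\mathrm{Id}\ \ \ \operatorname{adj}C(s)\,F(s)\,].$$
Thus $\widehat v^{\,i}$ is the exposure of a portfolio of contracts with one common maturity that does not jump at the default of any name other than $i$.

By Lemma 3.1, the components of $\widehat v^{\,i}$ belong to $\mathcal A$. Its values lie in $\mathbb Re_i\times\mathbb R^d$, so their span $\widehat E^i$ has dimension at most $d+1$. Because $C$ is invertible on a dense set,
$$\sum_{i\in I}\widehat E^i=\sum_{i\in I}E^i_I(x).$$
Let $T_0,\dots,T_d$ be the common maturities. By Lemma 2.4(i), the vectors $\widehat v^{\,i}(T_l-t)$, $0\le l\le d$, span $\widehat E^i$ for all but countably many $t$. Each of them is a combination of the traded vectors $v^j(T_l-t)$, $j\in I$. The traded vectors therefore span the space in (8), as required.

By Fubini's theorem, the matching equations are solvable almost everywhere under (9). At each $(t,\omega)$, choose the first basis of the span among the traded exposures, in a fixed ordering of subfamilies, and solve the equations in that basis. This gives a predictable replicating strategy with at most $d+|I_{t-}|$ positions.

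Up to $\tau_{(p)}$, the states that occur are those with $|I|>n-p$, and each has positive probability. The completeness criterion follows as in Theorem 2.2. Finally, in state $\{i\}$ there are $d+1$ sources of risk, and only the CDSs on name $i$ remain alive. This proves the last assertion. □

It is remarked in [4] that $n+d$ contracts should typically be used for a first-to-default claim. We conclude by showing that this number can be attained with a fixed list of contracts and freely chosen maturities. For $I=\{1,\dots,n\}$, set
$$k_i(x)=\dim\big(E^1_I(x)+\dots+E^i_I(x)\big)-\dim\big(E^1_I(x)+\dots+E^{i-1}_I(x)\big).$$

COROLLARY 3.1. *Let Assumption 3.1 hold, and suppose that each $k_i$ is constant almost everywhere. On name $i$, choose any $k_i$ distinct maturities not earlier than $T$, with a common ratio $\kappa/\delta$. These contracts replicate every claim stopped at $\tau_{(1)}$ that satisfies (9). Their number is $n+\dim V_I\le n+d$.*

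PROOF. Fix $x$, and project the curve $v^i$ from the preceding proof onto the orthogonal complement of $E^1_I(x)+\dots+E^{i-1}_I(x)$. The projected curve has components in $\mathcal A$ and spans a space of dimension $k_i$. By Lemma 2.4(i), the chosen maturities span that space for all but countably many $t$. Induction on $i$ shows that all the chosen contracts together span $\mathbb R^I\times V_I(x)$. The conclusion follows as in Theorem 3.2, and (8) gives the count. □

## REFERENCES

[1] Ackerer, D. and Filipović, D. (2020). Linear credit risk models. *Finance Stoch.* **24** 169–214.

[2] Aksamit, A. and Jeanblanc, M. (2017). *Enlargement of Filtration with Finance in View.* Springer, Cham.

[3] Anderson, R. M. and Raimondo, R. C. (2008). Equilibrium in continuous-time financial markets: Endogenously dynamically complete markets. *Econometrica* **76** 841–907.

[4] Bielecki, T. R., Jeanblanc, M. and Rutkowski, M. (2008). Pricing and trading credit default swaps in a hazard process model. *Ann. Appl. Probab.* **18** 2495–2529.

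[5] Bielecki, T. R., Jeanblanc, M. and Rutkowski, M. (2011). Hedging of a credit default swaption in the CIR default intensity model. *Finance Stoch.* **15** 541–572.

[6] Brigo, D. and Alfonsi, A. (2005). Credit default swap calibration and derivatives pricing with the SSRD stochastic intensity model. *Finance Stoch.* **9** 29–42.

[7] Choulli, T., Daveloose, C. and Vanmaele, M. (2020). A martingale representation theorem and valuation of defaultable securities. *Math. Finance* **30** 1527–1564.

[8] Davis, M. and Obłój, J. (2008). Market completion using options. *Banach Center Publ.* **83** 49–60.

[9] de la Sen, M. (2010). On Chebyshev systems and non-uniform sampling related to controllability and observability of Caputo fractional differential systems. arXiv:1010.0215.

[10] Fei, Z. and Robertson, S. (2025). Optimal investment in equity and credit default swaps in the presence of default. arXiv:2504.08085.

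[11] Filipović, D., Larsson, M. and Statti, F. (2019). Unspanned stochastic volatility in the multifactor CIR model. *Math. Finance* **29** 827–836.

[12] Frey, R. and Backhaus, J. (2010). Dynamic hedging of synthetic CDO tranches with spread risk and default contagion. *J. Econom. Dynam. Control* **34** 710–724.

[13] Jacod, J. and Shiryaev, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[14] Jeanblanc, M. and Song, S. (2015). Martingale representation property in progressively enlarged filtrations. *Stochastic Process. Appl.* **125** 4242–4271.

[15] Jeulin, T. (1980). *Semi-martingales et grossissement d'une filtration.* Lecture Notes in Math. **833**. Springer, Berlin.

[16] Karlin, S. and McGregor, J. (1959). Coincidence probabilities. *Pacific J. Math.* **9** 1141–1164.

[17] Karlin, S. and Studden, W. J. (1966). *Tchebycheff Systems: With Applications in Analysis and Statistics.* Interscience, New York.

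[18] Kramkov, D. and Predoiu, S. (2014). Integral representation of martingales motivated by the problem of endogenous completeness in financial economics. *Stochastic Process. Appl.* **124** 81–100.

[19] Kramkov, D. and Pulido, S. (2019). Density of the set of probability measures with the martingale representation property. *Ann. Probab.* **47** 2563–2581.

[20] Kusuoka, S. (1999). A remark on default risk models. *Adv. Math. Econ.* **1** 69–82.

[21] Pólya, G. (1922). On the mean-value theorem corresponding to a given linear homogeneous differential equation. *Trans. Amer. Math. Soc.* **24** 312–324.

[22] Rogers, L. C. G. (1997). The potential approach to the term structure of interest rates and foreign exchange rates. *Math. Finance* **7** 157–176.

[23] Saldanha, N., Shapiro, B. and Shapiro, M. (2021). Grassmann convexity and multiplicative Sturm theory, revisited. *Mosc. Math. J.* **21** 613–637. arXiv:1902.09741.

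[24] Schwarz, D. C. (2017). Market completion with derivative securities. *Finance Stoch.* **21** 263–284.
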